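\documentclass[10pt,twoside]{amsart}
\usepackage{latexsym,amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ho}{\mathscr{H}_{\bullet}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GrO}{GrO}
\newcommand{\Bet}{B_{et}}
\newcommand{\ffi}{\varphi}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Spec}{\operatorname{Spec}}
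\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[The orthogonal Grassmannian and Grothendieck-Witt groups]
{A short proof that the orthogonal Grassmannian represents higher
Grothendieck-Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schlichting and Tripathi that
$\Z\times\GrO_\bullet$ and $\Z\times\Bet O$ represent hermitian $K$-theory
in the $\A^1$-homotopy category over a regular base on which $2$ is
invertible. A single formula contracts the space of isometric embeddings
into infinite hyperbolic space, and both equivalences follow from this
contraction by Quillen's Theorem A.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Fix a regular noetherian scheme $S$ of finite Krull dimension. Write $\Sm_S$
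for the category of smooth $S$-schemes of finite type, and $\Ho(S)$ for its
pointed unstable $\A^1$-homotopy category. Following \cite{ST}, we take
schemes to be separated; see Remark \ref{rem:separated} for the general case.
Just as $\Z\times BU$ classifies complex $K$-theory, the product of $\Z$ with
the infinite Grassmannian represents algebraic $K$-theory in $\Ho(S)$
\cite[\S4, Theorem 3.13]{MV}. Schlichting and Tripathi found the counterpart
of this fact for the higher Grothendieck-Witt groups $GW_i(X)=\pi_iGW(X)$ of
\cite[Definition 4.6]{SchEx}. Our aim is to give a short proof of their
theorem.

Let $H$ be the hyperbolic plane, and let $\GrO_d(U)$ be the scheme of
non-degenerate rank $d$ subbundles of an inner product space $U$. Adding
hyperbolic planes, one forms
$$\GrO_\bullet=\colim_n\GrO_{2n}(H^n\perp H^n),\qquad
\Bet O=\colim_n\Bet O(H^n),$$
where $\Bet O(H^n)$ is the etale classifying space of the isometry group
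of $H^n$.

\begin{theorem}[Schlichting--Tripathi]
\label{thm:main}
Assume that $2$ is invertible on $S$. For $X\in\Sm_S$ and $i\geq0$ one has,
naturally in $X$,
$$GW_i(X)\cong[X_+\wedge S^i,\Z\times\GrO_\bullet]_{\Ho(S)}
\cong[X_+\wedge S^i,\Z\times\Bet O]_{\Ho(S)}.$$
\end{theorem}

We start from the same two facts about $GW$ as \cite{ST}. Neither of them
involves $\GrO_\bullet$ or $\Bet O$.
\begin{itemize}
\item[(I)] For a commutative ring $R$ containing $\frac12$, the pointed space
$GW(R)$ is naturally weakly equivalent to the classifying space of Quillen's
category $\cS^{-1}\cS$, where $\cS$ is the groupoid of inner product spaces
over $R$ \cite{SchGiffen}, \cite[Theorem A.1]{SchDG}. In other words, the
definition of $GW$ for schemes extends the classical one for rings.
\item[(II)] For $S$ as in Theorem \ref{thm:main}, the presheaf $GW$ on $\Sm_S$
is homotopy invariant and satisfies Nisnevich descent \cite{Hornbostel},
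\cite[Theorems 9.6, 9.8]{SchDG}. Hence
$GW_i(X)\cong[X_+\wedge S^i,GW]_{\Ho(S)}$.
\end{itemize}
The task is therefore to identify the motivic homotopy type of $GW$. Let $\uZ$
be the sheaf of locally constant integer valued functions, and let $\Delta R$
be the simplicial ring $n\mapsto R[T_0,\dots,T_n]/(\sum T_j-1)$. We prove the
following statement, which is \cite[Theorem 1.2]{ST} when $R$ is regular.
Here a map may be a zigzag whose backward arrows are sectionwise weak
equivalences.

\begin{theorem}
\label{thm:rings}
On commutative $\Z[\frac12]$-algebras there are natural pointed maps
$$\uZ\times\GrO_\bullet\longrightarrow\uZ\times\Bet O\longrightarrow GW$$
whose values on $\Delta R$ are weak equivalences for every such algebra $R$.
\end{theorem}

The original proof compares $\GrO_\bullet$ with $\Bet O$ on one component, and
constructs an action of an $E_\infty$-operad in order to reach the others.
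It then uses this action and the group completion theorem to pass to $GW$
\cite[\S\S6--7]{ST}. The first equivalence, in $\Ho(S)$, is also due to Panin
and Walter \cite{PW}. A shorter proof of Theorem \ref{thm:main}, with a version
over $\Z$, was given by Hoyois, Jelisiejew, Nardin and Yakerson \cite{HJNY}.
Besides comparing the Grassmannian with the stack of forms, they deform the
cyclic permutation of $H^3$ to the identity and apply a general criterion for
the telescope of an $E_\infty$-monoid to be its localization
\cite[Proposition 5.1]{BEH}.

Our observation is that the passage to $GW$ needs no argument of its own.
Both maps in Theorem \ref{thm:rings} come from functors, and \emph{the two
functors have the same comma categories}, up to homotopy: the Stiefel
presheaves of isometric embeddings $V\to H^\infty$. These are contracted by
the identity
$$(1-t^2)^2+t\,(2t-t^3)=1,$$
and Quillen's Theorem A does the rest. Thus the proof needs no operads,
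no homology or plus construction, no group completion theorem, and no cyclic
permutation criterion. The form of Theorem A that we use is proved in the
appendix.

Several ingredients are borrowed. The models by subspaces of $H^\infty$, the
functor of Definition \ref{dfn:T}, and the use of Stiefel presheaves for the
\emph{first} map are from \cite{ST}, where their contractibility is deduced from
a stabilization lemma for orthogonal groups. Our treatment of the second map
parallels a known fact in topology: a homotopy colimit over all linear
isometries can be computed as a telescope \cite[\S9]{Lind}. The contributions
here are the formula in Proposition \ref{prop:Stiefel} and the proof of
Proposition \ref{prop:TG}. We do not revisit the models for loop spaces of $GW$
that \cite{ST} derives afterwards.

\section{Orthogonal Grassmannians and Stiefel presheaves}
\label{sec:Stiefel}

All rings are commutative and contain $\frac12$. We fix such a ring $k$.
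In Sections \ref{sec:Stiefel}--\ref{sec:GW} and in the appendix, \emph{affine
scheme} means affine scheme of finite presentation over $k$, and presheaves
are defined on these. We identify sets with discrete categories, and
categories with their nerves. For a simplicial presheaf $F$, we write
$F(\Delta R)$ for the diagonal of the evident bisimplicial set.

\begin{definition}
A map $F\to G$ of simplicial presheaves is a \emph{$\Delta$-equivalence} if
$F(\Delta R)\to G(\Delta R)$ is a weak equivalence for all affine schemes
$\Spec R$.
\end{definition}

Sectionwise weak equivalences are $\Delta$-equivalences. Since the diagonal is
itself a homotopy colimit, $\Delta$-equivalences are closed under homotopy
colimits, in particular under filtered colimits and diagonals. They are also
closed under finite products, and satisfy two-out-of-three.

An \emph{inner product space} over $R$ is a finitely generated projective
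module $V$ with a non-degenerate symmetric bilinear form $\ffi$. The form is
determined by $q(v)=\ffi(v,v)$. An \emph{embedding} of $V$ is a linear map that
preserves $q$; it identifies $V$ with an orthogonal summand of the target.
We choose coordinates on $H$ in which $q(x,y)=xy$. We put
$H^\infty=\bigcup_nH^n$, and identify $H^n\perp H^\infty$ with $H^\infty$ by
renumbering the planes.

Since $V$ is projective, there are $v_1,\dots,v_r\in V$ and linear forms
$\lambda_1,\dots,\lambda_r$ with $v=\sum\lambda_j(v)v_j$ for all $v$.
With $\mu_j=\ffi(v_j,-)$ we get $q(v)=\sum\lambda_j(v)\mu_j(v)$, that is, an
embedding
\begin{equation}
\label{eqn:embed}
(\lambda,\mu):V\longrightarrow R^r\oplus R^r=H^r.
\end{equation}

Let $\GrO_d(H^\infty)(R)$ be the set of submodules of $H^\infty_R$ which are
inner product spaces of rank $d$. The transition maps that define
$\GrO_\bullet$ send $E\subset H^n\perp H^n$ to
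$H\perp E\subset H\perp H^n\perp H^n\perp H$. By cofinality,
$$\GrO_\bullet=\colim_n\GrO_{2n}(H^n\perp H^\infty)
=\colim_n\GrO_{2n}(H^\infty),$$
with transition maps $E\mapsto H\perp E$ and base point $E=0$.

\begin{definition}
Let $V$ be an inner product space over an affine scheme $X$, and let $U=H^n$
with $n\leq\infty$. A section of the \emph{Stiefel presheaf} $\St(V,U)$ over
$Y$ is a map $Y\to X$ together with an embedding $V_Y\to U_Y$.
\end{definition}

\begin{proposition}
\label{prop:Stiefel}
The projection $\St(V,H^\infty)\to X$ is a $\Delta$-equivalence.
\end{proposition}

\begin{proof}
Choose $(\lambda,\mu)$ as in (\ref{eqn:embed}), with $r\geq1$. Then
$\St(V,H^\infty)$ is the colimit of the presheaves $F_m=\St(V,H^{mr})$.
For an embedding $e:V\to H^{mr}$ and a scalar $t$, put
$$h_t(e)=\bigl((1-t^2)\,e,\ t\,\lambda,\ (2t-t^3)\,\mu\bigr):
V\longrightarrow H^{mr}\perp H^r.$$
This is an embedding, because
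$$q\bigl(h_t(e)v\bigr)=\bigl((1-t^2)^2+t(2t-t^3)\bigr)\,q(v)=q(v).$$
So $h$ is a map $\A^1\times F_m\to F_{m+1}$ over $X$. At $t=0$ it is the
inclusion, and at $t=1$ it factors through the section
$(0,\lambda,\mu):X\to F_{m+1}$.

Now evaluate on $\Delta R$, for any affine scheme $\Spec R$. The edge from $0$
to $1$ in $\A^1(\Delta R)$ turns $h$ into a simplicial homotopy over
$X(\Delta R)$. Hence, on the homotopy fibres over any vertex of $X(\Delta R)$,
the inclusion $F_m(\Delta R)\to F_{m+1}(\Delta R)$ is null-homotopic. These
fibres are non-empty for $m\geq1$, so their colimit is contractible.
As homotopy fibres commute with filtered colimits, we are done.
\end{proof}

\section{The etale classifying space}

Let $\cS(R)$ be the groupoid whose objects are the inner product spaces
contained in $H^\infty_R$, and whose morphisms are all isometries between them.
It is strictly functorial in $R$, and by (\ref{eqn:embed}) it is equivalent to
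the groupoid of all inner product spaces over $R$. Let $\cS_d\subset\cS$ be the
part of rank $d$.

For a sheaf of groups $G$, the space $\Bet G(X)$ is naturally equivalent to the
groupoid of etale $G$-torsors on $X$ \cite[Theorem 6]{Jardine}. An inner
product space of rank $2n$ is etale locally isometric to $H^n$, as one sees by
diagonalizing and extracting square roots. Such spaces are thus the same as
$O(H^n)$-torsors. So on affine schemes we may take $\Bet O(H^n)=\cS_{2n}$ and
$$\Bet O=\colim_n\cS_{2n},$$
with transition functors $H\perp-$. The presheaf of objects of $\cS_{2n}$ is
$\GrO_{2n}(H^\infty)$. Including the objects therefore gives a pointed map
$\GrO_\bullet\to\Bet O$.

\begin{proposition}
\label{prop:GrOBet}
The map $\GrO_\bullet\to\Bet O$ is a $\Delta$-equivalence.
\end{proposition}

\begin{proof}
It is the colimit of the inclusions $f:\GrO_{2n}(H^\infty)\to\cS_{2n}$.
For $V\in\cS_{2n}(X)$, the comma category $(V\downarrow f)$ is discrete, and
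its objects are the subspaces $E\subset H^\infty$ equipped with an isometry
$V\to E$. That is, $(V\downarrow f)=\St(V,H^\infty)$. By Propositions
\ref{prop:Stiefel} and \ref{prop:ThmA}, the functor $f$ is a
$\Delta$-equivalence.
\end{proof}

\section{The Grothendieck-Witt space}
\label{sec:GW}

Write $\cG(R)$ for the category $\cS^{-1}\cS$ of \cite{Grayson} formed from
$\cS(R)$. Its objects are pairs $(A,B)$ of objects of $\cS(R)$, and its base
point is $(0,0)$. A morphism $(A,B)\to(A',B')$ is a class $[C,\alpha,\beta]$,
where $C$ is an inner product space and $\alpha:C\perp A\to A'$ and
$\beta:C\perp B\to B'$ are isometries. Two triples define the same class if
they differ by an isometry of the spaces $C$. Composition is
$$[C',\alpha',\beta']\circ[C,\alpha,\beta]
=[C'\perp C,\ \alpha'(1\perp\alpha),\ \beta'(1\perp\beta)].$$
Morphisms preserve $\rk B-\rk A\in\uZ(R)$. So $\cG(R)$ is the disjoint union of
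the full subcategories $\cG_\rho(R)$ on which this function equals $\rho$.

\begin{lemma}
\label{lem:rank}
There is a pointed sectionwise weak equivalence $\uZ\times\cG_0\to\cG$.
\end{lemma}

\begin{proof}
Adding a fixed pair $(P,Q)$ is a homotopy self-equivalence of $\cG(R)$. Indeed,
its composite with adding $(Q,P)$, in either order, is isomorphic to adding
$(D,D)$ for $D=P\perp Q$, and $[D,1,1]$ is a natural transformation from the
identity to the latter functor. Now let $I\subset H$ be the line spanned by
$(1,1)$, and put $\rho_\pm=\max(\pm\rho,0)$. Adding $(I^{\rho_-},I^{\rho_+})$
shifts the rank difference by $\rho$, so it is a homotopy equivalence
$\cG_0(R)\to\cG_\rho(R)$. Together these functors give the required map.
\end{proof}

\begin{definition}
\label{dfn:T}
The \emph{telescope} $\cT(R)$ is the category of pairs $(n,E)$ with $n\geq0$
and $E\in\cS_{2n}(R)$. Morphisms $(n,E)\to(n',E')$ exist only for $n\leq n'$,
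and they are the isometries $\gamma:H^{n'-n}\perp E\to E'$. The composite of
$\gamma$ and $\gamma'$ is $\gamma'(1\perp\gamma)$. We define
$$\iota:\cT\to\cG_0,\qquad (n,E)\mapsto(H^n,E),\qquad
\gamma\mapsto[H^{n'-n},1,\gamma].$$
\end{definition}

The category $\cT$ is the Grothendieck construction on the sequence
$\cS_0\to\cS_2\to\cdots$, and so computes its homotopy colimit \cite{Thomason}.
Hence the canonical map $\cT\to\colim_n\cS_{2n}=\Bet O$ is a sectionwise weak
equivalence.

\begin{proposition}
\label{prop:TG}
The functor $\iota:\cT\to\cG_0$ is a $\Delta$-equivalence.
\end{proposition}

\begin{proof}
Let $(A,B)\in\cG_0(X)$. By Propositions \ref{prop:Stiefel} and \ref{prop:ThmA},
it suffices to find a sectionwise weak equivalence
$((A,B)\downarrow\iota)\to\St(A,H^\infty)$ over $X$. We work over a fixed
$Y\to X$, which we omit from the notation. Both maps constructed below commute
with base change.

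An object of the comma category is a triple $x=(n,E,[C,\alpha,\beta])$ with
isometries
$$\alpha:C\perp A\to H^n,\qquad\beta:C\perp B\to E.$$
Let $\cP$ be the poset of pairs $(n,a)$, where $a:A\to H^n$ is an embedding, and
where $(n,a)\leq(n',a')$ means that $n\leq n'$ and
$a'=(0,a):A\to H^{n'-n}\perp H^n$. We claim that $x\mapsto(n,\alpha|_A)$ is an
equivalence of categories $((A,B)\downarrow\iota)\to\cP$.

It is surjective on objects. Given $(n,a)$, take for $C$ the orthogonal
complement of $a(A)$, and for $E$ a copy of $C\perp B$. This has rank $2n$
because $\rk A=\rk B$.

Next, a morphism $x\to x'$ is an isometry $\gamma:H^{n'-n}\perp E\to E'$ for
which there is an isometry $\delta:H^{n'-n}\perp C\to C'$ with
$$\alpha'(\delta\perp1_A)=1\perp\alpha,\qquad
\beta'(\delta\perp1_B)=\gamma(1\perp\beta).$$
The first equation has a solution $\delta$ exactly when
$\alpha'^{-1}(1\perp\alpha)$ is the identity on $A$, that is, when
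$(n,\alpha|_A)\leq(n',\alpha'|_A)$. The solution is then unique, and the second
equation is satisfied by exactly one $\gamma$. This proves the claim.

Finally, each connected component of $\cP$ is totally ordered, hence
contractible. The set of components is the colimit of the sets of embeddings
$A\to H^n$ along the inclusions $H^n\subset H\perp H^n$. Numbering the planes
from the right identifies it with the set of embeddings $A\to H^\infty$.
\end{proof}

\section{End of the proof of Theorems \ref{thm:main} and \ref{thm:rings}}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
We have constructed pointed maps
$$\uZ\times\GrO_\bullet\longrightarrow\uZ\times\Bet O
\stackrel{\sim}{\longleftarrow}\uZ\times\cT
\stackrel{1\times\iota}{\longrightarrow}\uZ\times\cG_0
\stackrel{\sim}{\longrightarrow}\cG\simeq GW.$$
They are defined and natural on all $\Z[\frac12]$-algebras. The maps marked
$\sim$ are sectionwise weak equivalences, and the last identification is (I).
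The two remaining maps are weak equivalences on $\Delta R$, by Propositions
\ref{prop:GrOBet} and \ref{prop:TG} with $k=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend each functor $F$ in the above chain to $\Sm_S$ by the rule
$X\mapsto F(\Gamma(X,O_X))$. For $\uZ$, $\GrO_\bullet$, $\Bet O$ and $GW$, this
extension maps to the usual presheaf of that name, by a weak equivalence on
affine $X$. Thus the three presheaves of Theorem \ref{thm:rings} are connected
on $\Sm_S$ by pointed maps which are weak equivalences on $\Delta R$ whenever
$\Spec R\in\Sm_S$.

Any such map is an isomorphism in $\Ho(S)$. Indeed, after applying the singular
functor $\Sing$ it is a weak equivalence on affine schemes, hence on Nisnevich
stalks, and $F\to\Sing F$ is always an $\A^1$-weak equivalence
\cite[\S2, Corollary 3.8]{MV}. Since $\Z\to\uZ$ is bijective on stalks, we
obtain $\Z\times\GrO_\bullet\cong\Z\times\Bet O\cong GW$ in $\Ho(S)$.
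Now apply (II).
\end{proof}

\begin{remark}
\label{rem:separated}
Theorem \ref{thm:main} remains true for non-separated $S$, provided that the
scheme $X$ is separated. For the smooth map $X\to S$ one has the adjunction
$[X_+\wedge S^i,F]_{\Ho(S)}\cong[S^i,F|_X]_{\Ho(X)}$
\cite[\S3, Proposition 1.23]{MV}, so it suffices to apply the theorem over the
base $X$.

Some condition on $X$ is necessary, since $GW(X)$ is defined by vector bundles.
The complex plane $X$ with doubled origin has the same vector bundles as
$\A^2$, so $GW_0(X)=\Z$. But $X$ is $\A^1$-equivalent to $\PP^1\wedge\PP^1$, so
$[X_+,\Z\times\GrO_\bullet]\cong\Z^2$ by \cite[Theorem 9.10]{SchDG}.
\end{remark}

\appendix

\section{Simplicial presheaves}

We prove the version of Theorem A used above. The argument is Quillen's
\cite[\S1]{Quillen}; compare Waldhausen's version for simplicial categories
\cite[\S4]{Waldhausen}. The conventions are those of Section \ref{sec:Stiefel}.

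\begin{lemma}
\label{lem:fibrewise}
Let $F\to Z$ be a map from a simplicial presheaf to a presheaf of sets.
If $F\times_ZX\to X$ is a $\Delta$-equivalence for every affine scheme $X$
over $Z$, then $F\to Z$ is a $\Delta$-equivalence.
\end{lemma}

\begin{proof}
The map $\hocolim_{X\to Z}F\times_ZX\to F$ is a sectionwise weak equivalence.
Indeed, over $z\in Z(Y)$ its source is the product of the fibre $F(Y)_z$ with
the category of factorizations $Y\to X\to Z$ of $z$, and this category has an
initial object. The same holds with $Z$ in place of $F$. So $F\to Z$ is a
homotopy colimit of $\Delta$-equivalences.
\end{proof}

Let $f:\cC\to\cD$ be a map of presheaves of small categories, and let $d$ be an
object of $\cD(X)$. We write $(d\downarrow f)$ for the presheaf of comma
categories
$$Y\longmapsto\coprod_{u:Y\to X}\bigl(u^*d\downarrow f(Y)\bigr).$$
It comes with a projection to $X$.

\begin{proposition}[Theorem A]
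\label{prop:ThmA}
If $(d\downarrow f)\to X$ is a $\Delta$-equivalence for all affine $X$ and all
$d\in\cD(X)$, then $f$ is a $\Delta$-equivalence.
\end{proposition}

\begin{proof}
Let $Q(f)$ be the diagonal of the bisimplicial presheaf whose $(p,q)$-simplices
are the pairs of chains
$$(d_q\to\cdots\to d_0\to fc_0,\quad c_0\to\cdots\to c_p).$$
Remembering only the $c_i$, or only the $d_j$, gives a commutative diagram
$$\xymatrix{
\cC\ar[d]_f&Q(f)\ar[l]\ar[r]\ar[d]&\cD^{op}\ar@{=}[d]\\
\cD&Q(1_{\cD})\ar[l]\ar[r]&\cD^{op}.}$$
The arrows pointing left are sectionwise weak equivalences: for fixed $p$,
the fibre over $c_0\to\cdots\to c_p$ is the contractible category
$(\cD\downarrow fc_0)^{op}$.

For fixed $q$, the upper right arrow maps to the presheaf of sets of chains
$d_q\to\cdots\to d_0$. Its pullback along a chain defined over $X$ is
$(d_0\downarrow f)\to X$. By Lemma \ref{lem:fibrewise} it is a
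$\Delta$-equivalence for each $q$, hence also on diagonals. The same applies to
the lower right arrow, because $(u^*d\downarrow1_{\cD(Y)})$ has an initial
object. So all horizontal arrows are $\Delta$-equivalences, and therefore $f$
is one.
\end{proof}

\end{document}
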